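\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\p}{\partial}
\newcommand{\E}{{\cal E}}
\newcommand{\C}{{\cal C}}
\newcommand{\Lop}{{\cal L}}
\newcommand{\Rs}{{\cal R}}

\begin{document}

\vspace*{10mm}
\begin{center}
{\LARGE How close to the horizon\\[2mm] can a smooth geometry end?}\\
\vspace{12mm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{8mm}
\thispagestyle{empty}

\begin{abstract}
Extra dimensions let smooth solutions evade Buchdahl's theorem, but the known examples do not look like a Schwarzschild hole from outside. We prove that eleven dimensional supergravity on a fixed torus of size $L$ has, for every large enough mass $M$, a static and {\it spherically symmetric} solution that does. It has no horizon and no singularity. It equals the Schwarzschild solution up to terms that fall exponentially in $s/L$, where $s$ is the proper distance from the would-be horizon. At $s\sim L$ space ends in a cap made of six bubbles. We also prove that this distance is optimal, and that the fermions must be antiperiodic on some circle. In a supersymmetric compactification, no smooth static solution can follow the Schwarzschild geometry below $r={169\over80}GM$.
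\end{abstract}

\newpage
\setcounter{page}{1}

Imagine approaching a static, spherical object of mass $M$, and finding the Schwarzschild metric all the way in. If the object is a fluid star, Buchdahl's theorem \cite{buchdahl} says that we must meet its surface before $r={9\over4}GM$. The fuzzball picture asks for much more: space should end smoothly, a microscopic distance outside $r=2GM$. Can classical gravity do this?

Mathur \cite{mathur} explained why the theorem need not apply when there are extra dimensions. If a compact circle shrinks smoothly to zero size, then the 3+1 dimensional density and pressure diverge, although the full geometry is regular. His examples were Witten's expanding bubble \cite{witten} and the Euclidean Schwarzschild metric times a time direction. But the static example has no redshift in five dimensions, and its scalar field is as strong as its 3+1 dimensional Newtonian potential.

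Fluxes improve the situation. Topological stars \cite{topstar} are smooth, spherical and compact, but charged. The neutral $\cal W$-soliton \cite{wsoliton} is spherical, but it ends at $r=4GM$ and has long range hair. The neutral bubble chains of \cite{bhw,bh} reach large redshifts. They are only axisymmetric, and they approach singular metrics that differ from Schwarzschild at order one; the solution of \cite{bh} also needs orbifold singularities when $GM$ is large compared to the torus. The closest result is that of Dulac and Heidmann \cite{dh}. They approach the true Schwarzschild metric by a long line of black holes with alternating charges, held apart by singular struts. They propose that the struts be replaced by bubbles.

We will borrow the idea of alternating charges. But we will line up the sources around a {\it compact} direction, and spread each one uniformly over the angular sphere. We find the following.

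\bigskip

(A) {\it Fix a rectangular torus $T^7$ with a circle $z$ of length $L$, three circles $x_I$ of length $L_x<c_*L$, and three circles $y_I$ of any lengths. Here $c_*\approx0.62$ is given below. For every sufficiently large $M$, eleven dimensional supergravity has a static, $SO(3)$ symmetric, geodesically complete solution with no horizon and no singularity, conical or otherwise. For $s\ge L/2$ it agrees with the Schwarzschild solution of mass $M$ times $T^7$:
\begin{equation}
|g-g_{\rm Schw}|+L|F|\le C\,e^{-5s/L}.
\label{main}
\end{equation}
Here $s$ is the Schwarzschild proper distance from the horizon, and norms are taken in a static orthonormal frame. The rest of space is a cap of fixed topology, with thickness at most $CL$ and curvature at most $C/L^2$. In the cap $\sqrt{-g_{tt}}$ lies between $L/(CGM)$ and $CL/(GM)$. The constant $C$ does not depend on $M$.}

\bigskip

(B) {\it Take any smooth static solution of the same theory, with no spatial symmetry assumed. Let $\Sigma$ bound a compact connected spin region of a static slice, on which $N=\sqrt{-g_{tt}}>0$. Let $H$ be the outward mean curvature of $\Sigma$, let $a$ be the outward derivative of $\ln N$, and let $\Lambda$ be the smallest absolute value of an eigenvalue of the Dirac operator of $\Sigma$, in the induced spin structure. Then}
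\begin{equation}
\min_\Sigma\left(H+\tfrac34a\right)\le2\Lambda .
\label{bound}
\end{equation}

\bigskip

We first set up the equations. We then find an explicit cap for Rindler space, and bend it into a sphere to get (A). Finally we prove (B), and use it to show that the distance $s\sim L$ cannot be improved.

\bigskip

(a) The fields are the metric and a closed four-form $F$, with
\[
R_{MN}=\tfrac1{12}F_{MPQR}F_N{}^{PQR}-\tfrac1{144}g_{MN}F_{PQRS}F^{PQRS},\qquad d*F+\tfrac12F\wedge F=0 .
\]
Let $(I,J,K)$ run over the cyclic permutations of $(1,2,3)$. With all functions depending only on $\rho\ge0$ and $z$, we write
\begin{align}
ds^2&=e^{-2S}\Big[-\kappa^2A^2dt^2+e^{2\nu}(d\rho^2+dz^2)+e^{P_1+P_2+P_3}{d\Omega_2^2\over4\kappa^2}\nonumber\\
&\hskip25mm+\sum_Ie^{P_J+P_K}\big(e^{Q_J+Q_K}dx_I^2+e^{Q_I}dy_I^2\big)\Big],\label{metric}\\
F&=\sum_IdB_I\wedge dy_I\wedge dx_J\wedge dx_K+*\sum_Id\chi_I\wedge dx_J\wedge dy_J\wedge dx_K\wedge dy_K\wedge{{\rm vol}(S^2)\over4\kappa^2},\label{flux}
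\end{align}
where $S={1\over3}\sum P_I+{1\over6}\sum Q_I$. Each of the six terms in $F$ has three legs among $t,x_I,y_I$, and any two terms share exactly one of these legs. Thus $F\wedge F=0$, and the stress tensor has no cross terms. The electric terms contribute just as their dual seven-forms would.

Let $e^{\sigma_i}$ be the scale factors of the eight directions $x_I,y_I,S^2$. Then $e^S$ is their product, $e^{Q_I}$ is the product over $y_I,x_J,x_K$, and $e^{P_I}$ is the product over the six directions other than $x_I,y_I$. The remaining combination, $\sum\sigma_{y_I}$, is a free field which we have set to zero. One checks that $\sum d\sigma_i^2+dS^2={1\over2}\sum(dP_I^2+dQ_I^2)$. So reducing on these eight directions gives the Lagrangian
\begin{gather*}
R_3-\tfrac12(\p\Phi)^2+8\kappa^2e^{-\sum P_I},\\
d\Phi^2=\sum_I\big(dP_I^2+e^{-2P_I}d\chi_I^2+dQ_I^2+e^{-2Q_I}dB_I^2\big),
\end{gather*}
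for the metric $-\kappa^2A^2dt^2+e^{2\nu}(d\rho^2+dz^2)$. The last term in the Lagrangian is the curvature of the sphere. The scalars $\Phi$ take values in six hyperbolic planes; similar decouplings were used in \cite{heidmann}.

We let $z$ have period 6, and restore its length at the end. We obtain the fields with index $I$ from a single set $P,\chi,Q,B$ by the shift $z\to z-2I$, and we write
\begin{equation}
\begin{gathered}
e^{-P-\delta}=\cosh n\cosh w-\sinh n,\qquad \chi=e^P\cosh n\sinh w,\\
e^{-Q}=\cosh(q+\tau),\qquad B=\tanh(q+\tau).
\end{gathered}
\label{fermi}
\end{equation}
Here $\delta$ and $\tau$ are constants. The pair $(n,w)$ gives coordinates on one hyperbolic plane, and $q$ is the length along a geodesic of the other. Thus $d\Phi^2=\sum_I(dn_I^2+\cosh^2n_I\,dw_I^2+dq_I^2)$. We require $w,q$ to change sign under $z\to z+3$, $n$ to have period 3, and $A,\nu$ to have period 1. The shift $z\to z+1$ then takes $P_I$ to $P_{I+1}$.

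Let $\nabla=(\p_\rho,\p_z)$, $\p=\p_\rho-i\p_z$, $D=A^{-1}\nabla\cdot A\nabla$ and $\E=8\kappa^2e^{2\nu-\sum P_I}$. The field equations are
\begin{align}
A^{-1}\nabla^2A-\E&=0,\label{eA}\\
Dq&=0,\label{eq}\\
Dw+2\tanh n\,\nabla n\cdot\nabla w-\E\,\p_wP/\cosh^2n&=0,\label{ew}\\
Dn-\sinh n\cosh n\,|\nabla w|^2-\E\,\p_nP&=0,\label{en}\\
\nabla^2\nu+\tfrac14|\nabla\Phi|^2-\tfrac12\E&=0,\label{enu}
\end{align}
together with the traceless part of Einstein's equations in the $\rho,z$ plane,
\begin{equation}
\C\equiv2\,\p\nu\,\p A-\p^2A-\tfrac12A(\p\Phi)^2=0 .
\label{constraint}
\end{equation}
These equations respect the periodicities, and they do not contain $\tau$.

Let $r(s)$ be the area radius of the Schwarzschild metric with $GM=1/(4\kappa)$, as a function of proper distance from the horizon. Set
\[
p(s)=2\ln(2\kappa r),\qquad A_S(s)=e^p\,r'(s)/\kappa .
\]
Then $A=A_S$, $\nu=p$, $n=p+\delta$, $w=q=0$, with $s=\rho+b$, is the Schwarzschild solution times a torus, for any constants $b,\delta$. The functions $p$ and $\ln(A_S/s)$ are smooth even functions of $\kappa s$. They vanish at $\kappa s=0$, grow logarithmically, and have bounded derivatives.

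\bigskip

(b) At $\kappa=0$ the sphere becomes a plane, and the Schwarzschild metric becomes Rindler space with time $T=\kappa t$. Let us cap this space off.

Let $\lambda(z)$ have period 6, and equal $1$ on $(1,3)$, $-1$ on $(4,6)$, and $0$ on $(0,1)$ and $(3,4)$. The axisymmetric harmonic function on $\mathbb R^3$ with the line source $W\approx\lambda\ln\rho$ is
\begin{equation}
W=-{4\over\pi}\sum_{j=1,3,5,\dots}{\sin(j\pi/3)\over j}\,K_0\Big({j\pi\rho\over3}\Big)\cos{j\pi(z-2)\over3}.
\label{W}
\end{equation}
It changes sign under $z\to z+3$. Since $\lambda$ averages to zero, $W$ falls off as $e^{-\pi\rho/3}$. The equations with $\kappa=0$ are solved by
\begin{equation}
A=\rho,\qquad n=0,\qquad w=q=W,\qquad\nu=\nu_0,\qquad\p\nu_0={\rho\over2}\sum_I(\p W_I)^2 .
\label{seed}
\end{equation}
The last equation is integrable because $W$ is harmonic. It has no period around $z$, as we see at large $\rho$, and we take $\nu_0\to0$ there. For $\delta=\tau=0$, with $C_I=\cosh W_I$, the metric is
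\begin{equation}
ds^2=C_1C_2C_3\big[-\rho^2dT^2+e^{2\nu_0}(d\rho^2+dz^2)\big]+\sum_I\Big({C_I\over C_JC_K}dx_I^2+dy_I^2\Big)+ds^2(\mathbb R^2).
\label{cap}
\end{equation}
This approaches flat Rindler space exponentially fast. What happens at $\rho=0$?

Call the six intervals $k<z<k+1$ at $\rho=0$ {\it rods}, and their endpoints {\it corners}. On each rod $(\lambda_1,\lambda_2,\lambda_3)$ is a permutation of $(0,1,-1)$. We say the rod has type $I$ if $\lambda_I=0$; the types are $3,2,1,3,2,1$. Near the corner $z=k$ we use the conformal coordinates $r_1,r_2\ge0$ defined by
\[
\rho=r_1r_2,\qquad z-k=\tfrac12(r_2^2-r_1^2).
\]
Call a function {\it even} if it extends to a smooth even function of $\rho$ across the rods, and of both $r_1$ and $r_2$ near the corners.

Subtracting the potentials of two half-lines, we see that near a corner
\[
W_I=\lambda_I^+\ln r_1+\lambda_I^-\ln r_2+{\rm even},\qquad\sum_I(\lambda_I^\pm)^2=2,\qquad\sum_I\lambda_I^+\lambda_I^-=1,
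\]
where $\lambda_I^\pm$ are the values above and below the corner. Near a rod, $W_I-\lambda_I\ln\rho$ is even, and (\ref{seed}) shows that $\nu_0-\ln\rho$ is even. Near a corner we have
\begin{equation}
\nu_0=\ln{r_1r_2\over\sqrt{r_1^2+r_2^2}}+{\rm even}.
\label{nucorner}
\end{equation}
To see this, write $\p'=\p_{r_1}-i\p_{r_2}$. Then (\ref{seed}) reads
\begin{equation}
(r_2-ir_1)\,\p'\nu_0={\rho\over2}\sum_I(\p'W_I)^2={r_2\over r_1}-{r_1\over r_2}-i+O(r_1^2+r_2^2).
\label{cornerW}
\end{equation}
The logarithm in (\ref{nucorner}) accounts for the three leading terms, so the remainder has bounded gradient. By (\ref{enu}) the remainder solves a Poisson equation in $r_1,r_2$ with an even source. Thus it is even.

Now put $f=1/\cosh W$. Up to a positive even factor, $f$ is $\rho^{|\lambda|}$ near a rod and $r_1^{|\lambda^+|}r_2^{|\lambda^-|}$ near a corner. Call a set of fields {\it regular} if
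\begin{equation}
\ln(A/\rho),\qquad\nu-\nu_0,\qquad w-W,\qquad q-W,\qquad n/f
\label{regular}
\end{equation}
are all even. We now show that every regular solution, for any $\kappa$, is smooth in eleven dimensions.

By (\ref{fermi}), $P-\ln f$ and $Q-\ln f$ are even. The potentials $\chi,B$ are even, and near the closure of a rod with $\lambda\ne0$ each has the form ${\rm constant}+f^2\times{\rm even}$. So on a rod of type $I$, each of $P_J,P_K,Q_J,Q_K,S,\nu$ is $\ln\rho$ plus an even function. All coefficients in (\ref{metric}) are then even and nonzero, except that of $dx_I^2$, which is $\rho^2$ times such a function. In particular $g_{tt}$ does {\it not} vanish. The $\rho,x_I$ plane is a cone, which is smooth if $x_I$ has period $2\pi R$, with
\begin{equation}
R=\lim_{\rho\to0}\rho\,e^{\nu-{1\over2}(P_J+P_K+Q_J+Q_K)}.
\label{R}
\end{equation}
The imaginary part of (\ref{constraint}) at $\rho=0$ says that $R$ is constant along the rod. It does not depend on $\tau$, since $q_J$ and $q_K$ diverge with opposite signs. At $\tau=0$ the shift $z\to z+1$ shows that $R$ is the same on all six rods. So one choice of period removes all the conical singularities.

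At a corner two different circles shrink, with radii proportional to $r_1$ and $r_2$. By (\ref{nucorner}) the coefficient of $dr_1^2+dr_2^2$ is even and nonzero, so we get the origin of a smooth $\mathbb R^4$. Finally, whenever a term of (\ref{flux}) contains the differential of a shrinking circle, its potential is a constant plus the squared radius of that circle times an even function. (At a corner, both squared radii appear if both differentials do.) Hence $F$ is smooth.

For the cap (\ref{cap}) we can compute $R=R_0$. We average the logarithm of (\ref{R}) over $z$, using (\ref{W}) and (\ref{seed}). With $\xi=j\pi\rho/3$, and $j$ running over the positive integers prime to 6, this gives
\[
\ln(4R_0)=\lim_{\rho\to0}\sum_j{9\over\pi^2j^2}\Big[\ln\rho+\xi^2(K_1^2-K_0^2)-\xi K_0K_1+2K_0\Big]=1-\gamma_E-\sum_j{9\over\pi^2j^2}\ln{j\pi\over6},
\]
where the weights $9/(\pi^2j^2)$ sum to one. Thus
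\[
\ln R_0=1-\gamma_E-\ln{2\pi\over3}+{\zeta'(2)\over\zeta(2)}+{\ln2\over3}+{\ln3\over8},\qquad c_*\equiv{\pi R_0\over3}\approx0.62 .
\]

\bigskip

(c) We now bend the cap into a sphere. Let $\eta(\rho)$ be a smooth nondecreasing function, equal to 0 for $\rho\le1$ and to 1 for $\rho\ge2$. With $s=\rho+b\eta$, we look for a solution
\begin{equation}
A=A_S(s)e^\alpha,\quad q=W+v,\quad w=W+u,\quad n=f\big(p(s)+\delta+\psi\big),\quad\nu=\nu_0+p(s)+h,
\label{ansatz}
\end{equation}
where $\alpha,v,u,\psi,h$ decay exponentially. We also put a term $c\,\eta'(\rho)$ on the right side of (\ref{enu}). The constants $b,\delta,c$ are unknowns, and we will show afterwards that $c=0$.

Let $X$ be the space of functions $\phi$ for which $e^\rho\phi$ has finite $C^{2,1/2}$ norm. Let $Y$ be the space of functions $g$ for which $e^\rho g$ has finite $C^{0,1/2}$ norm. The norms are those of the even extensions. Near a corner we use the coordinates $r_1,r_2$, and multiply $g$ by $r_1^2+r_2^2$ before taking its norm; this is the factor by which $\nabla^2$ and products of gradients transform.

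\medskip

{\it Step 1: the linear operators.} We will meet the operators
\[
\Lop\phi=\mu^{-1}\nabla\cdot(\mu\nabla\phi)-U\phi .
\]
For $j=0,1,2$, let $\Lop_j$ be the one with $\mu=\rho^j$, $U=0$. Let $\Lop_f$ be the one with $\mu=\rho f^2$, $U=2f^2|\nabla W|^2$. We claim that $\Lop_j$ is an isomorphism from $X$ onto $\{g\in Y:\int\mu g\,d\rho\,dz=0\}$, and that $\Lop_f$ is an isomorphism from $X\oplus\{{\rm constants}\}$ onto $Y$.

Near a rod, $\mu$ is an integer power $\rho^k$ times a positive even function. So $\Lop$ is the Laplacian on $\mathbb R^{k+1}\times\mathbb R$, acting on rotation invariant functions, plus lower order terms with smooth coefficients. Near a corner the same holds for $(r_1^2+r_2^2)\Lop$, with $r_1,r_2$ the radii in two Euclidean spaces. Thus the usual interior elliptic estimates hold up to $\rho=0$.

Given $g$, minimize $\int\mu\,({1\over2}|\nabla\phi|^2+{1\over2}U\phi^2+g\phi)$, working modulo constants if $U=0$. The last term is bounded by the energy norm. On a compact region this is the Poincar\'e inequality, and at large $\rho$ it holds because $g$ decays exponentially while the $L^2(dz)$ norm of $\phi$ grows at most like a power. So we get a solution of $\Lop\phi=g$, which is locally $C^{2,1/2}$.

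At large $\rho$ it satisfies $\phi_{\rho\rho}+j\phi_\rho/\rho+\phi_{zz}=O(e^{-\rho})$, with $j=1$ for $\Lop_f$. For the $z$ average $\bar\phi$, it follows that $\rho^j\bar\phi'$ tends to a constant. This constant vanishes, by $\int\mu g=0$ for $\Lop_j$ and by finiteness of the energy for $\Lop_f$. Thus $\bar\phi={\rm constant}+O(e^{-\rho})$. The $L^2(dz)$ norm $y$ of $\phi-\bar\phi$ obeys
\[
y''+{j\over\rho}y'\ge\Big({\pi\over3}\Big)^2y-Ce^{-\rho}.
\]
Since $\pi/3>1$, comparison with $C'e^{-\rho}+\epsilon e^\rho$ at large $\rho$ gives $y\le C'e^{-\rho}$ as $\epsilon\to0$. By the Schauder estimates $\phi$ is a constant plus an element of $X$. Uniqueness follows on multiplying $\Lop\phi=0$ by $\mu\phi$ and integrating. This proves the claim. By uniqueness, the inverses preserve the periodicities we have imposed.

\medskip

{\it Step 2: the nonlinear equations.} Insert (\ref{ansatz}) in (\ref{eA})--(\ref{enu}), and divide (\ref{en}) by $f$. This defines a map ${\cal F}_\kappa$ of the unknowns $(\alpha,v,u,\psi,h;b,\delta,c)\in X^5\times\mathbb R^3$, restricted to the stated periodicities. Let us check that, near the origin, it is a $C^1$ map into $Y^5$.

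First consider bounded $\rho$. The singular terms cancel because of
\begin{gather*}
\Lop_1W=0,\qquad\nabla^2\nu_0+\tfrac12\sum_I|\nabla W_I|^2=0,\\
f^{-1}\Lop_1(f\phi)-|\nabla W|^2\phi=\Lop_f\phi,
\end{gather*}
where the last identity uses $\Lop_1f=f(1-2f^2)|\nabla W|^2$. Apart from the corner factor $1/(r_1^2+r_2^2)$, the coefficients $f^2|\nabla W|^2$ and $|\nabla f|^2$ are even, and so is $\E$ for even unknowns. The functions $\p_wP$ and $f^{-1}\p_nP$ are smooth functions of $u$ and $n/f$ with even coefficients, by (\ref{fermi}). The term $\tanh n\,\nabla n\cdot\nabla W$ is harmless, since $f^2\nabla W=\nabla\tanh W$ and $\tanh W$ is even. The only remaining singular coefficients occur in products of $\nabla W$ or $\nabla\ln f$ with $\nabla\alpha,\nabla u,\nabla v$. These give terms like $u_\rho/\rho$, which are in $C^{0,1/2}$ when $u$ is even and in $C^{2,1/2}$.

Next consider $\rho\ge2$. If we set $W,\nu_0$ and the five unknown functions to zero, we have the exact Schwarzschild solution, so all the expressions vanish. The terms linear in these decaying quantities have bounded coefficients. These differ from their values at $\kappa=0$ by $O(\kappa)$, {\it uniformly} in $\rho$, because $p'$, $(\ln A_S/s)'$ and $\E$ are uniformly $O(\kappa)$ in the Schwarzschild solution. The terms of higher order are $O(e^{-2\rho})$ times coefficients that grow at most polynomially, uniformly for $\kappa\le1$, and these coefficients are continuous in $\kappa$ on bounded sets. The same statements hold for the derivatives with respect to the unknowns. So ${\cal F}_\kappa$ is $C^1$, and both it and its derivative are continuous in $\kappa$ down to $\kappa=0$.

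By (b), ${\cal F}_0(0)=0$. With $\tilde\alpha=\alpha+b\eta/\rho$, the five components of the derivative at this point are
\begin{equation}
\begin{gathered}
\Lop_2\tilde\alpha,\qquad\Lop_1v+\nabla\tilde\alpha\cdot\nabla W,\qquad\Lop_1u+\nabla\tilde\alpha\cdot\nabla W,\qquad\Lop_f(\psi+\delta),\\
\Lop_0h+\tfrac12\sum_I\nabla W_I\cdot\nabla(u_I+v_I)-c\,\eta' .
\end{gathered}
\label{linear}
\end{equation}
We can invert these in order, using Step 1. In the first, $\Lop_2(\eta/\rho)$ has compact support and $\int\rho^2\Lop_2(\eta/\rho)=-6$, so the solvability condition fixes $b$. In the second and third the sources are antiperiodic, so the condition holds automatically. The fourth has no condition, and fixes $\delta$ along with $\psi$. In the fifth the condition fixes $c$.

The implicit function theorem now gives a solution for every small $\kappa$, which tends to zero as $\kappa\to0$. Elliptic regularity, applied first to $\alpha$, then to $u,v$, and then to $\psi,h$, gains one derivative in each round. Thus the unknowns are smooth, with bounds uniform in $\kappa$, and the fields are regular in the sense of (\ref{regular}).

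\medskip

{\it Step 3: the constraint.} We use the Cauchy--Riemann form of the Bianchi identity, as in \cite{wiseman}. Differentiating (\ref{constraint}) and using (\ref{eA})--(\ref{en}), we find
\begin{equation}
\bar\p\,\C=\p A\,\big(2\nabla^2\nu+\tfrac12|\nabla\Phi|^2-\E\big)=2c\,\eta'\,\p A .
\label{CR}
\end{equation}
At large $\rho$, $\C$ decays exponentially, since it vanishes for the Schwarzschild solution. On a rod, ${\rm Im}\,\C$ is even and ${\rm Re}\,\C$ is odd in $\rho$. The pole in ${\rm Re}\,\C$ cancels, because $\nu_\rho\approx1/\rho$ and $|\Phi_\rho|^2\approx4/\rho^2$. So ${\rm Re}\,\C=0$ on the rods.

Near a corner, $\C$ transforms as a quadratic differential. In the coordinates $r_1,r_2$ the function $\nu$ is replaced by $\ln(r_1r_2)+{\rm even}$. Using (\ref{cornerW}), the expression (\ref{constraint}) in these coordinates is
\[
{A\over\rho}\Big[2\Big({1\over r_1}-{i\over r_2}\Big)(r_2-ir_1)+2i-2\Big({r_2\over r_1}-{r_1\over r_2}-i\Big)\Big]+O(r_1^2+r_2^2).
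\]
The bracket vanishes. Transforming back divides the modulus by $r_1^2+r_2^2$, so $\C$ is bounded.

Now integrate the real part of (\ref{CR}) over the half-cylinder. The left side gives zero, so $c\int\eta'A_\rho=0$. Since $A_\rho$ is close to 1 on the support of $\eta'$, we get $c=0$. Then $\C$ is bounded and holomorphic, has zero real part on the boundary, and decays at infinity. Hence $\C=0$. We have a regular solution of all the field equations, and by (b) it is smooth, with $R\to R_0$ as $\kappa\to0$.

\medskip

{\it Step 4: the exterior.} For $\rho\ge2$, equations (\ref{metric}), (\ref{fermi}) and (\ref{ansatz}) give
\[
ds^2=\cosh\tau\Big[ds^2_{\rm Schw}+dz^2+\sum_I\Big({dx_I^2\over\cosh^2\tau}+{dy_I^2\over\cosh\tau}\Big)\Big],\qquad F=0,
\]
up to errors bounded by $e^{-\rho}$ times a polynomial in $\rho$, uniformly in $\kappa$. The ratio of the lengths of the $x_I$ and $z$ circles is $\pi R/(3\cosh\tau)$. For small $\kappa$ we can make this equal to any given $L_x/L<c_*$ by choosing $\tau$, and $\tau$ stays bounded. The periods of the $y_I$ are free.

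The scaling $g\to\ell^2g$, $F\to\ell^3F$ preserves the field equations, and we use it to give the $z$ circle length $L$. In physical units we then have
\[
GM={L\over24\kappa},\qquad s={L\over6}(\rho+b).
\]
So every large mass occurs, and (\ref{main}) follows. On the remaining region the fields converge smoothly to those of the flat cap as $\kappa\to0$. This gives the bounds on the thickness and the curvature, and shows that $\sqrt{-g_{tt}}\propto\kappa Ae^{-S}$ is of order $\kappa$ there. The static slices are complete, and $-g_{tt}$ is bounded above and below by positive constants. Thus the spacetime is globally hyperbolic and geodesically complete, with no horizon. This proves (A).

\bigskip

(d) Could some other smooth solution get closer to the horizon? Let $\Omega$ be the region bounded by $\Sigma$ in (B), and let $\Rs$ be the scalar curvature of the static slice. Write $F_e^2,F_m^2$ for the squared norms of the electric and magnetic parts of $F$. The field equations give
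\begin{equation}
\Rs=\tfrac12(F_e^2+F_m^2),\qquad{\nabla^2N\over N}=\tfrac13F_e^2+\tfrac16F_m^2\le\tfrac23\Rs ,
\label{lapse}
\end{equation}
where $\nabla$ now refers to the slice.

We use the spinor method of Hijazi, Montiel and Zhang \cite{hmz}, which gives (\ref{bound}) without the term in $a$. Any solution $\Psi$ of the Dirac equation on $\Omega$ obeys
\begin{equation}
\int_\Omega\big(|\nabla\Psi|^2+\tfrac14\Rs|\Psi|^2\big)=\int_\Sigma\big(\langle D_\Sigma\Psi,\Psi\rangle-\tfrac12H|\Psi|^2\big),
\label{reilly}
\end{equation}
where the boundary Dirac operator $D_\Sigma$ has a spectrum symmetric about zero. If the boundary values are restricted to the negative eigenspaces of $D_\Sigma$, the Dirac equation is an elliptic problem of index $-{1\over2}\dim\ker D_\Sigma$. Allowing $k$ more boundary modes raises the index by $k$ \cite{bb}. So the index is positive if we allow all eigenvalues $\le\Lambda$, and we get a smooth solution $\Psi\ne0$ with
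\[
\int_\Sigma\langle D_\Sigma\Psi,\Psi\rangle\le\Lambda\int_\Sigma|\Psi|^2 .
\]
It cannot vanish identically on $\Sigma$, since (\ref{reilly}) would then make it parallel, and hence zero.

Now integrate the divergence of $|\Psi|^2\nabla\ln N$, and use (\ref{lapse}) and (\ref{reilly}):
\begin{align*}
\int_\Sigma a|\Psi|^2&=\int_\Omega\Big(|\Psi|^2{\nabla^2N\over N}-|\Psi|^2|\nabla\ln N|^2+\nabla|\Psi|^2\cdot\nabla\ln N\Big)\\
&\le\int_\Omega\big(\tfrac23\Rs|\Psi|^2+|\nabla\Psi|^2\big)\le{8\over3}\int_\Sigma\big(\Lambda-\tfrac12H\big)|\Psi|^2 .
\end{align*}
Thus $\int_\Sigma(H+{3\over4}a-2\Lambda)|\Psi|^2\le0$, which proves (B).

Suppose the solution agrees with the Schwarzschild metric times a compact Ricci flat space $\cal K$ down to a radius $r>2GM$. Take $\Sigma=S^2\times{\cal K}$ at this radius. Then
\[
N^2=1-{2GM\over r},\qquad H={2N\over r},\qquad a={1-N^2\over2rN},\qquad\Lambda^2={1\over r^2}+m^2,
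\]
where $m$ is the lowest Dirac mass on $\cal K$. The inequality (\ref{bound}) becomes
\begin{equation}
13N^2+3\le16N\sqrt{1+m^2r^2}.
\label{buch}
\end{equation}
The quantities $H,a,\Lambda$ depend continuously on the metric and its first derivatives at $\Sigma$. So (\ref{buch}) also holds for any limit of smooth static solutions, and exact agreement is not needed. For spherical matter in 3+1 dimensions, bounds of this kind are due to Andr\'easson \cite{andreasson}.

\bigskip

We can now see what holds these solutions up, and what limits them:

\bigskip

(i) The solutions (A) are static and spherically symmetric, as Buchdahl assumed, and their eleven dimensional matter obeys the dominant energy condition. Yet the Schwarzschild geometry extends to $r-2GM\sim L^2/GM$. By (\ref{main}) they have exactly zero electric, magnetic and scalar charge, and no higher multipoles. As in \cite{mathur}, the shrinking circles would look singular in a lower dimensional description.

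\bigskip

(ii) Shrinking circles alone would leave a long range scalar field. Indeed the periodic vacuum solitons of \cite{krwy} approach curved Kasner metrics. Here the potentials $B_I,\chi_I$ jump across each bubble of type $I$, so the bubbles carry flux. This lets $\lambda$ take {\it both} signs and average to zero, which is why only massive Kaluza--Klein modes leak out of the flat cap. (Periodic arrays of alternating charges also appear in \cite{jms}.) That flux and topology can support mass without a horizon is the mechanism of \cite{gw}.

\bigskip

(iii) For $GMm\gg1$, (\ref{buch}) gives $s\ge3/(8m)$ at leading order. On our torus $m\sim1/L$. So no smooth static solution in this vacuum can follow the Schwarzschild metric to $s\ll L$, and (A) reaches the limit up to a constant factor. The largest redshift attainable in the Schwarzschild region is of order $GM/L$.

\bigskip

(iv) The circles $x_I$ bound discs, so fermions are antiperiodic around them, just as for the bubble of \cite{witten}. This is unavoidable. If $\cal K$ has a parallel spinor, as for a periodic torus or a $G_2$ manifold, then $m=0$. Then (\ref{buch}) reads $(13N-3)(N-1)\le0$, so that
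\begin{equation}
r\ge{169\over80}\,GM ,
\end{equation}
however small $\cal K$ is, and whatever the topology of the spin interior. We do not claim that this number is sharp.

\bigskip

These are results about classical two-derivative supergravity. The curvature of the solutions (A) is small in Planck units when $L\gg l_p$, for every large $M$. But we have not imposed flux quantization, or included the Casimir energy of the antiperiodic vacuum. We have not estimated how large $M$ must be, and we have not shown that the solutions are stable. They are also far too symmetric to account for the entropy of the hole.

To summarize, a smooth geometry can replace the horizon of an arbitrarily large Schwarzschild hole by a cap of fixed microscopic thickness, and leave the exterior unchanged up to exponentially small terms. Buchdahl's limit is replaced by (\ref{buch}), in which the lightest fermion mass sets the distance of closest approach. When that mass is zero, an order one gap returns. A microstate with a Schwarzschild exterior inside this gap must then be nonstatic, or contain sources or quantum effects that smooth supergravity does not describe.

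\begin{thebibliography}{99}

\bibitem{buchdahl} H.~A.~Buchdahl, ``General relativistic fluid spheres,'' Phys.\ Rev.\ {\bf 116} (1959) 1027.

\bibitem{mathur} S.~D.~Mathur, ``What prevents gravitational collapse in string theory?,'' arXiv:1609.05222.

\bibitem{witten} E.~Witten, ``Instability of the Kaluza-Klein vacuum,'' Nucl.\ Phys.\ B {\bf 195} (1982) 481.

\bibitem{topstar} I.~Bah and P.~Heidmann, ``Topological stars and black holes,'' arXiv:2011.08851.

\bibitem{wsoliton} A.~Dima, P.~Heidmann, M.~Melis, P.~Pani and G.~Patashuri, ``The great impersonation: $\cal W$-solitons as prototypical black hole microstates,'' arXiv:2509.18245.

\bibitem{bhw} I.~Bah, P.~Heidmann and P.~Weck, ``Schwarzschild-like topological solitons,'' arXiv:2203.12625.

\bibitem{bh} I.~Bah and P.~Heidmann, ``Geometric resolution of Schwarzschild horizon,'' arXiv:2303.10186.

\bibitem{dh} R.~Dulac and P.~Heidmann, ``Building the blocks of Schwarzschild,'' arXiv:2404.18994.

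\bibitem{heidmann} P.~Heidmann, ``Non-BPS floating branes and bubbling geometries in five dimensions,'' arXiv:2112.03279.

\bibitem{wiseman} T.~Wiseman, ``Static axisymmetric vacuum solutions and non-uniform black strings,'' arXiv:hep-th/0209051.

\bibitem{hmz} O.~Hijazi, S.~Montiel and X.~Zhang, ``Dirac operator on embedded hypersurfaces,'' Math.\ Res.\ Lett.\ {\bf 8} (2001) 195.

\bibitem{bb} C.~B\"ar and W.~Ballmann, ``Boundary value problems for elliptic differential operators of first order,'' Surveys in Differential Geometry {\bf 17} (2012) 1.

\bibitem{andreasson} H.~Andr\'easson, ``Sharp bounds on $2m/r$ of general spherically symmetric static objects,'' J.\ Diff.\ Eq.\ {\bf 245} (2008) 2243.

\bibitem{krwy} M.~Khuri, M.~Reiris, G.~Weinstein and S.~Yamada, ``Gravitational solitons and complete Ricci flat Riemannian manifolds of infinite topological type,'' arXiv:2204.08048.

\bibitem{jms} G.~Jones, A.~Maloney and A.~Strominger, ``Non-singular solutions for S-branes,'' arXiv:hep-th/0403050.

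\bibitem{gw} G.~W.~Gibbons and N.~P.~Warner, ``Global structure of five-dimensional fuzzballs,'' arXiv:1305.0957.

\end{thebibliography}

\end{document}
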